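\documentclass[letterpaper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\drop}{\mathrm{drop}}
\newcommand{\mst}{\mathrm{mst}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\bcr}{\mathrm{bcr}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\Sscr}{\mathcal{S}}
\newcommand{\Pscr}{\mathcal{P}}

\title{A Short Proof that the Bidirected Cut Relaxation\\ for Steiner Tree has Integrality Gap Smaller than 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The bidirected cut relaxation (BCR) is a classical linear programming relaxation of the Steiner tree problem. Byrka, Grandoni, and Traub showed that its integrality gap is at most $1.9988$, and Paschmanns and Traub lowered this bound to $1.898$. Both proofs obtain a dual solution from a moat-growing process, and their main difficulty is to control that process.

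We give a short, self-contained proof that the integrality gap of BCR is less than $1.98$. Our dual solution is given by a formula, and its feasibility comes down to one inequality between two partial derivatives.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of the Steiner tree problem consists of a connected undirected graph $G=(V,E)$, costs $c\colon E\to\mathbb{R}_{\ge0}$, and a nonempty set $R\subseteq V$ of \emph{terminals}. A \emph{Steiner tree} is a tree in $G$ that contains every terminal, and one looks for a cheapest such tree.

\paragraph{Approximation Algorithms.}
A minimum spanning tree on the terminals with respect to shortest-path distances, or \emph{terminal MST}, gives a $2$-approximation. The primal-dual method \cite{AKR95,GW95} certifies this factor against the undirected cut relaxation, whose integrality gap is $2$. Zelikovsky \cite{Zel93,Zel96} obtained better factors by repeatedly buying a \emph{component}, that is, a tree joining some of the terminals, and discarding the MST edges it makes redundant. The factor $\ln4+\varepsilon$ of Byrka, Grandoni, Rothvo{\ss}, and Sanit\`a \cite{BGRS13} rests on a hypergraphic relaxation, which has a variable for each component.

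\paragraph{The Bidirected Cut Relaxation.}
A much smaller relaxation arises by orienting the tree towards a fixed root $r\in R$. Let $\overrightarrow{E}$ contain both orientations of each edge of $G$, each at the cost of that edge, and let $\delta^+(U)$ be the set of directed edges that leave $U\subseteq V$. The relaxation is
\begin{equation}\tag{BCR}\label{eq:bcr}
\min\Bigl\{\ \sum_{a\in\overrightarrow{E}}c(a)\,x_a\ :\ x\ge0,\ \ \sum_{a\in\delta^+(U)}x_a\ge1\ \text{ for all }U\subseteq V\setminus\{r\}\text{ with }U\cap R\ne\emptyset\ \Bigr\}.
\end{equation}
For decades no bound below $2$ on its integrality gap was known. Byrka, Grandoni, and Traub \cite{BGT24} then proved the bound $1.9988$. They grow dual variables on the sets reachable from groups of terminals by tight edges, and show by a long induction over tight paths that these sets do not reach the root too early. Paschmanns and Traub \cite{PT26} generalized this process and gave a new analysis of it, which yields $1.898$. We prove the theorem of \cite{BGT24}, with a somewhat better constant, without any such process.

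\begin{theorem}\label{thm:main}
The integrality gap of \ref{eq:bcr} is at most $(\eu-1)\bigl(1+\ln\frac{2}{\eu-1}\bigr)<1.98$.
\end{theorem}

Our constant does not reach that of \cite{PT26}, and we make no claim about running times. The contribution is the simplicity of the proof. It uses no result of \cite{BGT24} or \cite{PT26}, and needs only Kruskal's algorithm and calculus. We keep the overall plan of \cite{BGT24}, which is to buy components as long as they are profitable and otherwise to exhibit a large dual solution. The new part is the dual solution and its analysis (Sections~\ref{sec:dual} and~\ref{sec:feasibility}).

\subsection{Further related work}

Edmonds \cite{Edm67} showed that \ref{eq:bcr} is exact when $R=V$. Vicari \cite{Vic20} gave a lower bound of $\frac65$ on the integrality gap in general. For instances in which a terminal MST is optimal, Paschmanns and Traub \cite{PT26} prove an upper bound of $\frac{12}{7}\approx1.7143$, and they show that this also bounds the ratio between the hypergraphic relaxation and \ref{eq:bcr} on all instances. On instances with an optimal terminal MST, our Theorem~\ref{thm:dual} gives $\eu-1\approx1.7183$.

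Several of our ingredients have earlier sources. Chakrabarty, Devanur, and Vazirani \cite{CDV11} described dual solutions of \ref{eq:bcr} by embeddings of the graph into a simplex, and our description by functions on the vertices is in the same spirit. The Steiner tree in Section~\ref{sec:tree} comes from Zelikovsky's relative greedy algorithm \cite{Zel96} with its usual analysis; this algorithm is also the one used in \cite{PT26}. The quantity minimized in our definition~\eqref{eq:D} is modeled on one in the induction hypothesis of \cite[Section~5.1]{BGT24}. The gluing of components in Lemma~\ref{lem:D} has a counterpart in \cite[Section~5.4]{BGT24}.

\section{Outline of the approach}\label{sec:outline}

We write $\bcr$ for the value of \ref{eq:bcr}, $\dist$ for the shortest-path distance in $G$, and $z^+=\max\{z,0\}$. For a nonempty set $W\subseteq V$, let $\st(W)$ be the minimum cost of a tree in $G$ containing $W$. An optimum Steiner tree thus costs $\st(R)$.

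\subsection{Dual solutions from soft moats}\label{sec:moats}

A \emph{length function} $\ell$ assigns a nonnegative number to each unordered pair of distinct terminals. Let $\mst(\ell)$ be the minimum length of a spanning tree of the complete graph on $R$. For a \emph{time} $t\ge0$, let $\Sscr^t$ be the partition of $R$ into the connected components formed by the pairs of length at most $t$. These partitions become coarser as $t$ increases. Kruskal's algorithm selects exactly $|\Sscr^t|-1$ pairs of length greater than $t$, so
\begin{equation}\label{eq:mst}
\mst(\ell)=\int_0^\infty\bigl(|\Sscr^t|-1\bigr)\,dt .
\end{equation}
The primal-dual method surrounds each part of $\Sscr^t$ by a set of vertices. We use a function instead.

\begin{definition}
A family of \emph{soft moats} for $\ell$ consists of functions $f^t_S\colon V\to\mathbb{R}$ for all $t>0$ and $S\in\Sscr^t$, piecewise continuous in $t$, such that $f^t_S$ equals $1$ on $S$ and $0$ on $R\setminus S$. Its \emph{load} on $(v,w)\in\overrightarrow{E}$ is
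\[
\load(v,w)=\int_0^\infty\sum_{S\in\Sscr^t}\bigl(f^t_S(v)-f^t_S(w)\bigr)^+\,dt .
\]
\end{definition}

The level sets of soft moats form a dual solution, and the next lemma is weak duality for it.

\begin{lemma}\label{lem:weak}
If $\ell$ has soft moats with $\load(a)\le\alpha\cdot c(a)$ for all $a\in\overrightarrow{E}$, then $\mst(\ell)\le\alpha\cdot\bcr$.
\end{lemma}
\begin{proof}
Let $x$ be an optimum solution to \ref{eq:bcr}, and let $S\in\Sscr^t$ with $r\notin S$. For $\xi\in(0,1)$, the set $\{v:f^t_S(v)>\xi\}$ contains $S$ and avoids $r$, so the edges leaving it have total $x$-value at least $1$. An edge $(v,w)$ leaves this set exactly when $f^t_S(w)\le\xi<f^t_S(v)$. Integrating over $\xi$ gives
\[
1\le\sum_{(v,w)\in\overrightarrow{E}}x_{(v,w)}\bigl(f^t_S(v)-f^t_S(w)\bigr)^+ .
\]
Sum this over the $|\Sscr^t|-1$ parts that avoid $r$ and integrate over $t$. By \eqref{eq:mst}, the result is $\mst(\ell)\le\sum_a x_a\,\load(a)\le\alpha\cdot\bcr$.
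\end{proof}

Ordinary moats give the classical bound on the cost of a terminal MST.

\begin{lemma}\label{lem:two}
We have $\mst(\dist)\le2\cdot\bcr$.
\end{lemma}
\begin{proof}
Take $\ell=\dist$, and let $f^t_S$ be the indicator function of $\{v:\dist(v,S)\le t/2\}$. Different parts of $\Sscr^t$ are at distance more than $t$, so these sets are disjoint and we have soft moats. At time $t$, an edge $(v,w)$ leaves at most one of the sets. If it leaves the set of $S$, then $\dist(v,S)=\dist(v,R)$, and hence $\dist(v,R)\le t/2<\dist(v,R)+c(v,w)$. Therefore $\load(v,w)\le2c(v,w)$, and Lemma~\ref{lem:weak} applies.
\end{proof}

\subsection{Contracting components}\label{sec:contracting}

For a nonempty set $X\subseteq R$, let $\ell/X$ arise from $\ell$ by giving length zero to all pairs inside $X$. The resulting saving is $\drop_\ell(X)=\mst(\ell)-\mst(\ell/X)$. Let $n_X(t)$ be the number of parts of $\Sscr^t$ that meet $X$. Passing from $\ell$ to $\ell/X$ unites these parts and leaves the others unchanged. Hence, as in \cite[Section~4.2]{BGT24}, equation~\eqref{eq:mst} gives
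\begin{equation}\label{eq:drop}
\drop_\ell(X)=\int_0^\infty\bigl(n_X(t)-1\bigr)\,dt .
\end{equation}

\begin{definition}
A length function $\ell$ is \emph{locally optimal} if $\drop_\ell(X)\le\st(X)$ for all nonempty $X\subseteq R$.
\end{definition}

For $\ell=\dist/(1+\gamma)$ this is, up to the strictness of the inequality, the local $\gamma$-MST-optimality of \cite{BGT24}. The core of the proof is the following statement.

\begin{theorem}\label{thm:dual}
Every locally optimal length function $\ell$ satisfies $\mst(\ell)\le(\eu-1)\cdot\bcr$.
\end{theorem}

Consequently, as long as $\mst(\ell)$ exceeds $(\eu-1)\cdot\bcr$, some component saves more than it costs. Buying such components greedily proves Theorem~\ref{thm:main}.

\subsection{Bounding the load by a monotone quantity}\label{sec:idea}

To prove Theorem~\ref{thm:dual}, we give each part $S\in\Sscr^t$ a \emph{share} $y^t_S(v)$ of each vertex $v$, which decreases linearly from $1$ at $S$ to $0$ at distance $t$ from $S$. Shares of different parts overlap, but local optimality implies that their sum $\sigma^t(v)$ is at most $1$. We then charge the load near $v$ at time $t$ to the growth of $\sigma^t(v)$.

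This requires that $\sigma^t(v)$ never decreases. With ordinary distances it can decrease, because when two parts merge, the sum of their shares is replaced by the maximum. We therefore use a \emph{discounted} distance, in which $v$ may connect to several terminals of $S$ at once and is refunded their drop. The share of a merged part is then at least the sum of the earlier shares.

Finally, we multiply the shares by $\eu^{1-\sigma}$. With this factor, an increase $d\sigma$ pays for a load of $\eu^{1-\sigma}d\sigma$ per unit of cost, however many parts are involved. The total is at most $\int_0^1\eu^{1-\sigma}d\sigma=\eu-1$.

\section{Constructing the Steiner tree and the dual solution}\label{sec:construction}

We first derive Theorem~\ref{thm:main} from Theorem~\ref{thm:dual}, and then define the soft moats that prove the latter.

\subsection{The Steiner tree}\label{sec:tree}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
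Let $H=(\eu-1)\cdot\bcr$ and start with $\ell=\dist$. While $\mst(\ell)>0$, choose a set $X\subseteq R$ with $\drop_\ell(X)>0$ that minimizes $\theta=\st(X)/\drop_\ell(X)$. Buy a tree of cost $\st(X)$ containing $X$, and replace $\ell$ by $\ell/X$.

Consider one iteration and let $m=\mst(\ell)$. Every positive length still equals the corresponding distance. So if $\{s,s'\}$ is a pair of positive length in a minimum spanning tree for $\ell$, then $\drop_\ell(\{s,s'\})\ge\dist(s,s')=\st(\{s,s'\})$. This shows that $X$ exists and that $\theta\le1$. By the minimality of $\theta$, the scaled length function $\theta\ell$ is locally optimal, and Theorem~\ref{thm:dual} gives $\theta m\le H$. The iteration lowers $\mst(\ell)$ to $m'=m-\drop_\ell(X)$ at a cost of
\[
\theta\,(m-m')\ \le\ \min\Bigl\{1,\frac Hm\Bigr\}\,(m-m')\ \le\ \int_{m'}^{m}\min\Bigl\{1,\frac Hz\Bigr\}\,dz .
\]

Each iteration sets some positive length to zero, so the procedure stops. At that point the pairs of length zero connect $R$, and each of them is joined by a tree we bought or by a path of cost zero. Adding up the iterations and using Lemma~\ref{lem:two}, we get
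\[
\st(R)\ \le\ \int_0^{2\cdot\bcr}\min\Bigl\{1,\frac Hz\Bigr\}\,dz\ =\ (\eu-1)\Bigl(1+\ln\frac2{\eu-1}\Bigr)\cdot\bcr .
\]
The constant is $1.9791\ldots$.
\end{proof}

\subsection{The dual solution}\label{sec:dual}

From now on, fix a locally optimal length function $\ell$ and write $\drop=\drop_\ell$. The \emph{discounted distance} of a vertex $v$ from a nonempty set $A\subseteq R$ is
\begin{equation}\label{eq:D}
D_A(v)=\min_{\emptyset\ne X\subseteq A}\bigl(\st(X\cup\{v\})-\drop(X)\bigr).
\end{equation}
For any real vector $D=(D_A)_{\emptyset\ne A\subseteq R}$, any $t>0$, and $S\in\Sscr^t$, define
\begin{equation}\label{eq:f}
y^t_A=\Bigl(1-\frac{D_A}{t}\Bigr)^{+},\qquad
\sigma^t=\sum_{S'\in\Sscr^t}y^t_{S'},\qquad
f^t_S=y^t_S\cdot\eu^{1-\sigma^t}.
\end{equation}
We write $y^t_A(v)$, $\sigma^t(v)$, and $f^t_S(v)$ for these quantities at the vector $D(v)=(D_A(v))_A$.

\begin{lemma}\label{lem:feasible}
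The functions $f^t_S$ are soft moats for $\ell$, and $\load(a)\le(\eu-1)\cdot c(a)$ for all $a\in\overrightarrow{E}$.
\end{lemma}

Lemmas~\ref{lem:weak} and~\ref{lem:feasible} together prove Theorem~\ref{thm:dual}.

\section{Feasibility of the dual solution (Proof of Lemma~\ref{lem:feasible})}\label{sec:feasibility}

Section~\ref{sec:monotone} shows that the total share $\sigma^t$ is monotone and bounded. Section~\ref{sec:load} uses this to bound the load.

\subsection{Monotonicity of the total share}\label{sec:monotone}

\begin{definition}
A vector $D=(D_A)_{\emptyset\ne A\subseteq R}$ is \emph{admissible} if it is nonnegative and
\begin{equation}\label{eq:merge}
D_A\ \le\ D_{S_1}+\dots+D_{S_k}-(k-1)\,t
\end{equation}
whenever $t>0$, $k\ge1$, and $S_1,\dots,S_k$ are distinct parts of $\Sscr^t$ contained in $A$.
\end{definition}

These conditions are linear in $D$, so convex combinations of admissible vectors are admissible.

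\begin{lemma}\label{lem:D}
For every vertex $v$, the vector $D(v)$ is admissible. Moreover, $D_A(s)=0$ for $s\in A$, and $|D_A(v)-D_A(w)|\le c(v,w)$ for every edge $(v,w)$.
\end{lemma}
\begin{proof}
Local optimality gives $\st(X\cup\{v\})\ge\st(X)\ge\drop(X)$, so $D(v)\ge0$. Taking $X=\{s\}$ in \eqref{eq:D} then shows $D_A(s)=0$ for $s\in A$. The last claim holds because $\st(X\cup\{v\})$ and $\st(X\cup\{w\})$ differ by at most $c(v,w)$.

To prove \eqref{eq:merge}, let $X_i\subseteq S_i$ attain the minimum defining $D_{S_i}(v)$, and let $X=X_1\cup\dots\cup X_k\subseteq A$. Trees that share the vertex $v$ have a connected union, so
\[
\st(X\cup\{v\})\le\sum_{i=1}^k\st(X_i\cup\{v\}).
\]
At a time $\tau\le t$, no part of $\Sscr^\tau$ meets two of the sets $X_i$, and so $n_X(\tau)-1=\sum_i(n_{X_i}(\tau)-1)+(k-1)$. At a time $\tau>t$ we have $n_{X_i}(\tau)=1$ for all $i$, and $n_X(\tau)\ge1$. Thus \eqref{eq:drop} gives
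\[
\drop(X)\ge\sum_{i=1}^k\drop(X_i)+(k-1)\,t .
\]
Subtracting the second display from the first proves \eqref{eq:merge}.
\end{proof}

\begin{lemma}\label{lem:monotone}
For every admissible vector $D$, the function $t\mapsto\sigma^t$ is nondecreasing and has values in $[0,1]$.
\end{lemma}
\begin{proof}
Inequality \eqref{eq:merge} can be written as $\sum_i(1-D_{S_i}/t)\le1-D_A/t$. Applying it to the parts $S\subseteq A$ with $y^t_S>0$, if there are any, we obtain
\[
\sum_{S\in\Sscr^t:\,S\subseteq A}y^t_S\ \le\ y^t_A .
\]
The choice $A=R$ gives $\sigma^t\le y^t_R\le1$. For $t\le t'$, every part $A$ of $\Sscr^{t'}$ is a union of parts of $\Sscr^t$, and $y^t_A\le y^{t'}_A$ because $D_A\ge0$. Hence $\sigma^t\le\sum_{A\in\Sscr^{t'}}y^t_A\le\sigma^{t'}$.
\end{proof}

\subsection{The load on an edge}\label{sec:load}

\begin{proof}[Proof of Lemma~\ref{lem:feasible}]
Let $s\in S\in\Sscr^t$. By Lemma~\ref{lem:D} we have $y^t_S(s)=1$. Since $\sigma^t(s)\le1$, it follows that $\sigma^t(s)=1$ and that all other parts have share zero at $s$. So $f^t_S(s)=1$, and $f^t_{S'}(s)=0$ for every other part $S'$. The functions are piecewise continuous in $t$, and hence they are soft moats.

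Now fix an edge $(v,w)$. For $\lambda\in[0,1]$, the vector $D^\lambda=(1-\lambda)D(v)+\lambda D(w)$ is admissible. We evaluate \eqref{eq:f} at $D^\lambda$ and regard $y_S$ and $\sigma$ as functions of $(t,\lambda)$.

Call a point $(t,\lambda)$ \emph{regular} if $t$ is not a value of $\ell$ and $t\ne D^\lambda_A$ for all $A$. The other points lie on finitely many lines and do not affect the integrals below. Near a regular point the partition $\Sscr^t$ is constant, and the share of each part $S$ either vanishes identically or equals $1-D^\lambda_S/t>0$. In the second case we call $S$ \emph{present}. For a present part, differentiation and Lemma~\ref{lem:D} give
\begin{equation}\label{eq:derivatives}
\partial_t\,y_S=\frac{1-y_S}{t}
\qquad\text{and}\qquad
|\partial_\lambda\,y_S|\le\frac{c(v,w)}{t}.
\end{equation}

Fix $t$, and let $\Pscr$ be the set of parts $S\in\Sscr^t$ with $f^t_S(v)>f^t_S(w)$. Define
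\[
Y=\sum_{S\in\Pscr}y_S,\qquad Z=\sum_{S\in\Sscr^t\setminus\Pscr}y_S,\qquad F=\sum_{S\in\Pscr}f^t_S=Y\,\eu^{1-Y-Z}.
\]
As a function of $\lambda$, $F$ is continuous and piecewise smooth. Therefore
\begin{equation}\label{eq:F}
\sum_{S\in\Sscr^t}\bigl(f^t_S(v)-f^t_S(w)\bigr)^+\ =\ F(0)-F(1)\ \le\ \int_0^1|\partial_\lambda F|\,d\lambda .
\end{equation}
At a regular point, let $i$ be the number of present parts in $\Pscr$, and let $j$ be the number of other present parts. We have $iY\ge Y$, because $Y=0$ if $i=0$. In the same way $jZ\ge Z$. Lemma~\ref{lem:monotone} gives $Y+Z=\sigma\le1$, and so $j(1-Y)\ge jZ\ge Z$. Hence
\[
(1-Y)\,i+Y j\ =\ i+j-iY-j(1-Y)\ \le\ i+j-\sigma .
\]
By \eqref{eq:derivatives}, the right-hand side equals $t\cdot\partial_t\sigma$. Using the second part of \eqref{eq:derivatives} as well, we conclude that
\begin{align*}
|\partial_\lambda F|
&=\eu^{1-\sigma}\,\bigl|(1-Y)\,\partial_\lambda Y-Y\,\partial_\lambda Z\bigr|\\
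&\le\eu^{1-\sigma}\,\bigl((1-Y)\,i+Yj\bigr)\,\frac{c(v,w)}{t}
\ \le\ c(v,w)\cdot\eu^{1-\sigma}\,\partial_t\sigma .
\end{align*}
This bound no longer depends on $\Pscr$. We insert it into \eqref{eq:F}, integrate over $t$, and exchange the order of integration, which is allowed as the integrand is nonnegative:
\[
\load(v,w)\ \le\ c(v,w)\int_0^1\int_0^\infty\eu^{1-\sigma}\,\partial_t\sigma\ dt\,d\lambda .
\]
For fixed $\lambda$, the integrand is the derivative of the piecewise smooth function $t\mapsto-\eu^{1-\sigma}$. By Lemma~\ref{lem:monotone}, this function is nondecreasing, also across its jumps, and takes values in $[-\eu,-1]$. The inner integral is therefore at most $\eu-1$, and $\load(v,w)\le(\eu-1)\cdot c(v,w)$.
\end{proof}

With Lemma~\ref{lem:feasible}, Theorems~\ref{thm:dual} and~\ref{thm:main} are proved.

\end{document}
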